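\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Unimodular hierarchical models and read-once functions]{Unimodular hierarchical models\\ and read-once functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
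Bernstein and O'Neill determined which vertex-weighted simplicial complexes define unimodular hierarchical models, both constructively and by forbidden minors. We give a short, self-contained proof of their theorem. It uses no computer calculation, and it does not assume the earlier classification of the binary models.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{hierarchical model} describes discrete random variables whose permitted interactions are the faces of a simplicial complex $\calc$. If the vector $\bfd$ records how many states each variable has, the design matrix $\cala_{\calc,\bfd}$ of the model sends a contingency table to its marginals along the facets of $\calc$. Exact tests for the model rely on moves taken from the integer kernel of this matrix \cite{DS}. The most favorable case is when $\cala_{\calc,\bfd}$ is unimodular. Its Graver basis then consists of its circuits, and integer programs over tables with given marginals reduce to linear programs.

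Bernstein and Sullivant classified the unimodular models in which every variable is binary \cite{BS}. They first determine the possible $1$-skeleta and then carry out a long induction. Bernstein and O'Neill extended the classification to all $\bfd$ \cite[Theorem~4.3]{BO}. Their proof, the only one we know of, rests on the binary theorem, on further results from \cite{BS} and \cite{OH}, and on a block determinant expansion. Both papers use Graver basis computations in 4ti2 to show that several of the forbidden minors are not unimodular.

We prove the full classification (Theorem~\ref{t:main}) from scratch, with three simplifications. First, we view a complex as a monotone Boolean function. The complexes in the classification are then \emph{read-once}, that is, given by formulas in which no variable is repeated, and the structural half of the binary theorem follows from two short lemmas (Section~\ref{s:nuclear}). Second, a path in a bipartite graph replaces both the determinant expansion and the appeal to \cite{OH} (Proposition~\ref{p:operations}). Third, five explicit vectors account for all the forbidden minors (Proposition~\ref{p:forbidden}). We do not revisit the description of Graver bases in \cite{BO}.

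Several ingredients are known in other settings. Lemma~\ref{l:split} is Gurvich's criterion for read-once functions \cite{Gu,KLNSW}, and we follow the usual route to it through Seinsche's theorem \cite{Sei}. Together, Lemmas~\ref{l:tangled} and~\ref{l:split} give the monotone case of Stetsenko's list of minimal functions that are not read-once \cite{St,VFC}; compare also Seymour's forbidden minors for binary clutters \cite{Sey}. The use of Alexander duality comes from \cite{BS}. Fu, Ma and Wang recently classified the regular tensor products of binary matroids \cite{FMW}. They show that the product of a triangle with a series--parallel network is regular, which is close to Proposition~\ref{p:operations}. They also show that the matroids of the two spaces in Lemma~\ref{l:tensors} are not regular. We prove everything we need from these sources.

\section{Background}\label{s:background}

\subsection*{Complexes as Boolean functions}
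A simplicial complex $\calc$ on a finite ground set $V$ is a family of subsets of $V$, its \emph{faces}, that is closed under taking subsets. The maximal faces are its \emph{facets}. For $U\subseteq V$, put $f_\calc(U)=0$ if $U$ is a face and $f_\calc(U)=1$ otherwise. This identifies complexes with monotone Boolean functions whose variables are the vertices, and we pass freely between the two. We often write $xy$ for $x\wedge y$, and $x_i$ for the variable of a vertex numbered $i$.

Setting $v=0$ in $f_\calc$ gives the \emph{deletion} $\calc\setminus v$, and setting $v=1$ gives the \emph{link} $\link_v(\calc)$. A function obtained by fixing some variables is a \emph{restriction}. The minimal nonfaces are the \emph{minterms} of $f_\calc$, and the complements of the facets are its \emph{maxterms}. The faces of the \emph{Alexander dual} $\calc^*$ are the complements of the nonfaces of $\calc$. Duality exchanges $\wedge$ with $\vee$, minterms with maxterms, and links with deletions.

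\begin{obs}\label{o:terms}
Let $f$ be a monotone Boolean function.
\begin{enumerate}[(a)]
\item $f(U)=1$ if and only if $U$ contains a minterm, if and only if $U$ meets every maxterm. In particular, each minterm meets each maxterm.
\item $f$ depends on $v$ if and only if $v$ lies in a minterm, if and only if $v$ lies in a maxterm.
\item Distinct variables $x,y$ lie in a common minterm if and only if $xy$ is a restriction of $f$. Dually, they lie in a common maxterm if and only if $x\vee y$ is a restriction.
\end{enumerate}
Parts (a) and (b) are immediate. For (c), given a minterm $M\ni x,y$, set the rest of $M$ to $1$ and everything outside $M$ to $0$. Conversely, if setting $U$ to $1$ and the remaining variables other than $x,y$ to $0$ leaves $xy$, then any minterm inside $U\cup\{x,y\}$ contains both $x$ and $y$.
\end{obs}

Write $\Delta_m$ for the $m$-simplex and $D_{m,n}$ for $(\Delta_m\sqcup\Delta_n)^*$. With $X,Y$ disjoint of sizes $m+1$ and $n+1$, the functions of $\Delta_m\sqcup\Delta_n$ and $D_{m,n}$ are
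\[
\textstyle(\bigvee X)\wedge(\bigvee Y)\qquad\text{and}\qquad(\bigwedge X)\vee(\bigwedge Y).
\]
A new vertex $v$ can be added to $\calc$ as a \emph{cone}, \emph{ghost} or \emph{Lawrence} vertex. The resulting complexes $\cone(\calc)$, $G\calc$ and $\Lambda\calc$ have functions
\[
f_\calc,\qquad v\vee f_\calc,\qquad v\wedge f_\calc.
\]

\begin{defn}
A \emph{construction} of $\calc$ is a sequence of $\cone$, $G$ and $\Lambda$ steps that produces $\calc$ from a \emph{nucleus} $\Delta_m$, $\Delta_m\sqcup\Delta_n$ or $D_{m,n}$. A complex with a construction is \emph{nuclear}. The Lawrence vertices of a construction are those added by its $\Lambda$ steps, and similarly for ghost vertices.
\end{defn}

\subsection*{Unimodular subspaces}
A matrix $A$ is \emph{unimodular} if, after redundant rows are discarded, its nonzero maximal minors all have the same absolute value. It is convenient to work with subspaces $L\subseteq\RR^I$ instead, as in Tutte's theory of regular chain groups \cite{Tu}. A nonzero vector of $L$ is \emph{elementary} if its support is minimal, and it is then determined by its support up to scaling. Call $L$ \emph{unimodular} if every elementary vector is a multiple of a $\{0,\pm1\}$-vector. Equivalently:
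\begin{equation}\label{e:criterion}
\parbox{0.8\textwidth}{the support of every nonzero vector of $L$ contains the support of a nonzero $\{0,\pm1\}$-vector of $L$.}
\end{equation}
By Cramer's rule, the ratios of nonzero entries within elementary vectors of $\ker A$ are, up to sign, the ratios of the determinants of two column bases that differ by one exchange. The same is true for the row space of $A$. Any two bases are linked by exchanges. Hence unimodularity of $A$, of its kernel and of its row space are equivalent. In particular, $L$ is unimodular if and only if $L^\perp$ is.

Write $L'\cong L$ if the two spaces differ by renaming coordinates and changing their signs. Write $L'\preceq L$ if, up to $\cong$, one gets $L'$ from $L$ by imposing equations $u_i=0$ and forgetting coordinates. If $L$ is unimodular then so is every $L'\preceq L$. Indeed, imposing $u_i=0$ preserves \eqref{e:criterion}, and forgetting a coordinate of $L$ amounts to imposing $u_i=0$ on $L^\perp$.

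We regard $L\otimes N$ as the space of matrices with columns in $L$ and rows in $N$. Note that $L'\preceq L$ implies $L'\otimes N\preceq L\otimes N$. Let $Z_p\subseteq\RR^p$ be the space of vectors with sum zero.

\subsection*{Hierarchical models}
An \emph{HM pair} $(\calc,\bfd)$ consists of a complex on $V$ and weights $\bfd\in\ZZ_{\ge2}^V$. It is \emph{binary} if $\bfd=\two$. Its \emph{minors} are the pairs obtained by taking links and deletions and lowering weights.

A \emph{table} is a real function on $\prod_{v\in V}[d_v]$. Its \emph{$F$-marginal} is obtained by summing over the coordinates outside $F$. The kernel $K(\calc,\bfd)$ of $\cala_{\calc,\bfd}$ consists of the tables whose $F$-marginal is zero for every face $F$. The row space $R(\calc,\bfd)=K(\calc,\bfd)^\perp$ is spanned by the tables that depend only on the coordinates in some face. The pair is \emph{unimodular} if these spaces are. We omit $\bfd$ when it is understood.

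\begin{prop}\label{p:dictionary}
The following hold.
\begin{enumerate}[(a)]
\item Unimodularity passes from an HM pair to its minors.
\item $K(\calc^*,\two)\cong R(\calc,\two)$. Thus $(\calc,\two)$ is unimodular if and only if $(\calc^*,\two)$ is.
\item If $g,h$ have disjoint sets of variables, then $K(g\wedge h)=K(g)\otimes K(h)$. Moreover, $K(\bigvee X)=Z_r$ with $r=\prod_{v\in X}d_v$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Requiring a table to vanish outside a smaller box lowers the weights, and shrinking $[d_v]$ to one point deletes $v$. The slices of tables in $K(\calc)$ at the first state of $v$ lie in $K(\link_v\calc)$. Every $w\in K(\link_v\calc)$ is such a slice, namely of $w\otimes(e_1-e_2)$. In each case the new kernel is $\preceq K(\calc)$.

(b) Take the states to be $t_v=\pm1$. The monomials $t^S=\prod_{v\in S}t_v$ form an orthogonal basis of the tables. The faces index a basis of $R$, so the nonfaces index a basis of $K$. Multiplication by $t^V$ only changes signs of entries, and it sends $t^S$ to $t^{V\setminus S}$.

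(c) Let $X,Y$ be the variables of $g,h$. The faces of $g\wedge h$ are the subsets of the sets $F\cup Y$ and $X\cup F'$, where $F$ is a face of $g$ and $F'$ is a face of $h$. The corresponding marginals vanish exactly when all columns lie in $K(g)$ and all rows lie in $K(h)$. The only face of $\bigvee X$ is $\emptyset$.
\end{proof}

\section{Operations that preserve unimodularity}\label{s:operations}

For $L\subseteq\RR^I$, let $G_qL$ be the space of all $u\in\RR^{I\times[q]}$ with $(\sum_ju_{ij})_{i\in I}\in L$. Adding a cone, ghost or Lawrence vertex of weight $q$ replaces the kernel $K$ of an HM pair by
\[
K\otimes\RR^q,\qquad G_qK,\qquad K\otimes Z_q,
\]
respectively. The \emph{support graph} of a matrix is the bipartite graph on its rows and columns with an edge for each nonzero entry.

\begin{obs}\label{o:cycle}
The space $Z_r\otimes Z_s$ is unimodular. Indeed, the support graph of a nonzero matrix with zero row and column sums has no vertex of degree one, so it contains a cycle. Alternating $+1$ and $-1$ around this cycle verifies \eqref{e:criterion}.
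\end{obs}

\begin{prop}\label{p:operations}
Let $p\in\{2,3\}$, and let $L'$ be one of $L\otimes\RR^q$, $G_qL$ and $L\otimes Z_2$. If $L\otimes Z_p$ is unimodular, then so is $L'\otimes Z_p$. In particular, if $L$ is unimodular, then so is $L'$.
\end{prop}

\begin{proof}
For any $N$, the space $N\otimes\RR^q$ is a direct sum of copies of $N$, and $N\otimes Z_2=\{(u,-u):u\in N\}$. Each is unimodular exactly when $N$ is. This settles the first and third choices of $L'$, and it shows that the last sentence of the proposition is the case $p=2$.

An element $u$ of $G_qL\otimes Z_p$ is a family $(u_i)_{i\in I}$ of $q\times p$ matrices with zero row sums, whose vectors of column sums $\bar u_i$ form an element $\bar u$ of $L\otimes Z_p$. We verify \eqref{e:criterion} for $u\ne0$. If $\bar u=0$, apply Observation~\ref{o:cycle} to a nonzero $u_i$. Otherwise, choose a nonzero $\{0,\pm1\}$-vector $\bar w\in L\otimes Z_p$ supported within the support of $\bar u$. Since $p\le3$, each nonzero $\bar w_i$ has the form $e_k-e_l$.

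Consider the support graph of such a $u_i$. Because the row sums vanish, the column sums within any one component add up to zero. Columns $k$ and $l$ have nonzero sums, so each lies in a component with at least two columns. There are at most three columns, so $k$ and $l$ are joined by a path. Alternating $+1$ and $-1$ along it gives a matrix $w_i$ with zero row sums and column sums $\bar w_i$. Put $w_i=0$ when $\bar w_i=0$. Then $(w_i)_{i\in I}$ is the required vector.
\end{proof}

The next lemma shows the limits of this argument, and it will supply most of the forbidden minors. Let
\begin{align*}
Q&=\{(p_i-p_j)_{1\le i<j\le4}:p_1,\dots,p_4\in\RR\},\\
\Theta&=\{(a_1,b_1,a_2,b_2,a_3,b_3)\in\RR^6:a_1+b_1=a_2+b_2=a_3+b_3\}.
\end{align*}

\begin{lemma}\label{l:tensors}
Neither $Q\otimes Z_3$ nor $\Theta\otimes Z_4$ is unimodular.
\end{lemma}

\begin{proof}
In each space we give a vector that has entries of absolute values $1$ and $2$ and is determined up to scaling by its zeros. Such a vector is elementary.

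An element of $Q\otimes Z_3$ lists the differences of four points in the plane $Z_3$. Take
\[
p_1=0,\qquad p_2=(1,-1,0),\qquad p_3=(1,0,-1),\qquad p_4=(2,-1,-1).
\]
Each side of the triangles $p_1p_2p_3$ and $p_2p_3p_4$ has a zero coordinate, which fixes its direction. Given these directions, both triangles are determined up to translation by $p_3-p_2$, and this vector is confined to a line.

An element of $\Theta\otimes Z_4$ consists of three ways of writing one vector $s$ as a sum $a_i+b_i$ of vectors in $Z_4$. Take
\begin{align*}
(1,-1,-1,1)&=(1,-1,0,0)+(0,0,-1,1)\\
&=(1,0,-1,0)+(0,-1,0,1)\\
&=(1,0,0,-1)+(0,-1,-1,2).
\end{align*}
The zeros in the first two lines force $s_1+s_2=s_1+s_3=0$, which confines $s\in Z_4$ to a line. In each line, $s$ and the zeros determine the summands.
\end{proof}

\section{Nuclear complexes}\label{s:nuclear}

Table~\ref{t:binary} lists the forbidden minors of \cite{BS}. In this section we show that a complex avoiding them is nuclear.

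\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
complex & facets & function\\ \hline
$\partial\Delta_k\sqcup\Delta_0$, $k\ge1$ & $\{v\}$, the $k$-subsets of $X$ & $\bigwedge X\vee(v\wedge\bigvee X)$, $|X|=k+1$\\
$P_4$ & $12,23,34$ & $x_3x_1\vee x_1x_4\vee x_4x_2$\\
$J_2$ & $12,34,145,235$ & $x_1x_2x_5\vee x_1x_3\vee x_2x_4\vee x_3x_4x_5$\\ \hline
$J_1$ & $12,15,234,345$ & $x_2x_5\vee x_1(x_3\vee x_4)$\\
$J_1^*$ & $134,235,245$ & $(x_2\vee x_5)(x_1\vee x_3x_4)$\\
$O_6$ & those of the octahedron & $x_1x_2\vee x_3x_4\vee x_5x_6$\\
$O_6^*$ & $1234,1256,3456$ & $(x_1\vee x_2)(x_3\vee x_4)(x_5\vee x_6)$
\end{tabular}
\medskip
\caption{The binary forbidden minors.}\label{t:binary}
\end{table}

Call a monotone function \emph{tangled} if some minterm and some maxterm share at least two variables. By Observation~\ref{o:terms}(c), this means that $xy$ and $x\vee y$ are both restrictions for some pair $x\ne y$. So restrictions of untangled functions are untangled.

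\begin{lemma}\label{l:tangled}
Every tangled function has a restriction isomorphic to $\partial\Delta_k\sqcup\Delta_0$ for some $k\ge1$, to $P_4$, or to $J_2$.
\end{lemma}

\begin{proof}
We may assume that $f$ is tangled and that no proper restriction is. Let a minterm $M$ and a maxterm $B$ share at least two variables. If $z\in M\setminus B$, then setting $z=1$ leaves a function with minterm $M\setminus\{z\}$ and maxterm $B$, which is still tangled. Hence $M\subseteq B$, and dually $B\subseteq M$.

Put $T=V\setminus M$. For $U\subseteq T$, let $f_U$ be the function of the variables $M$ obtained by setting $U$ to $1$ and $T\setminus U$ to $0$. As $M$ is both a minterm and a maxterm,
\[
\textstyle f_\emptyset=\bigwedge M\qquad\text{and}\qquad f_T=\bigvee M.
\]
In particular $T\neq\emptyset$, and no $f_U$ is constant.

Let $\emptyset\ne U\subsetneq T$. If $xy$ were a restriction of $f_U$, then setting only $U$ to $1$ would leave a tangled function, since $x\vee y$ is a restriction of $f_T$. If $x\vee y$ were a restriction of $f_U$, then setting only $T\setminus U$ to $0$ would leave a tangled function, since $xy$ is a restriction of $f_\emptyset$. So all minterms and maxterms of $f_U$ are singletons. Since each minterm meets each maxterm, $f_U$ is a single variable. By monotonicity, nested nonempty proper subsets of $T$ give the same variable. If $|T|\ge3$, any two elements of $T$ lie in a proper subset, so all these variables agree. This leaves three cases.

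\emph{Case 1: $T=\{t\}$.} Then $f=\bigwedge M\vee(t\wedge\bigvee M)$, which is $\partial\Delta_{|M|-1}\sqcup\Delta_0$.

\emph{Case 2: $|T|\ge2$ and $f_U=x$ whenever $\emptyset\ne U\subsetneq T$.} With $S=M\setminus\{x\}$,
\[
\textstyle f=(x\wedge\bigwedge S)\vee(x\wedge\bigvee T)\vee(\bigwedge T\wedge\bigvee S).
\]
If $|S|=1$, this is $\bigwedge X\vee(x\wedge\bigvee X)$ with $X=T\cup S$. If $|S|\ge2$, a nonconstant assignment to $S$ leaves the same expression with $X=T$.

\emph{Case 3: $T=\{s,t\}$, $f_{\{s\}}=x$ and $f_{\{t\}}=y\ne x$.} With $S=M\setminus\{x,y\}$,
\[
\textstyle f=(xy\wedge\bigwedge S)\vee xs\vee yt\vee(st\wedge\bigvee S).
\]
This is $P_4$ if $S=\emptyset$ and $J_2$ if $|S|=1$. If $|S|\ge2$, a nonconstant assignment to $S$ leaves $xs\vee st\vee ty$, which is $P_4$.
\end{proof}

\begin{lemma}[Gurvich]\label{l:split}
Let $f$ be an untangled function of at least two variables that depends on all of them. Then $f=g\vee h$ or $f=g\wedge h$, where $g$ and $h$ are nonconstant restrictions of $f$ on complementary sets of variables.
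\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph on $V$ in which two variables are adjacent when they lie in a common minterm. Minterms are cliques of $\Gamma$. Since $f$ is untangled, maxterms are cliques of its complement. If $\Gamma$ is disconnected, grouping the minterms gives $f=g\vee h$. If its complement is disconnected, grouping the maxterms gives $f=g\wedge h$. So suppose that both graphs are connected.

Then $\Gamma$ has an induced path on four vertices \cite{Sei}. To see this, use induction on $|V|$, noting that $|V|\ge3$, and remove a vertex $v$. We may assume that $\Gamma-v$ or its complement is disconnected. The path is self-complementary, so say $\Gamma-v$ is. Now $v$ has a neighbor in every component of $\Gamma-v$ and a nonneighbor in one of them. That component has an edge $ab$ such that $v$ is adjacent to $b$ but not to $a$. If $d$ is a neighbor of $v$ in another component, then $a,b,v,d$ is an induced path.

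Let $a,b,c,d$ be an induced path in $\Gamma$, and choose minterms $M\ni a,b$ and $M'\ni c,d$. Then $c,d\notin M$ and $a,b\notin M'$. The set $(M\cup M')\setminus\{b,c\}$ becomes a nonface when either $b$ or $c$ is added. If it were a face, $b\vee c$ would be a restriction of $f$, although $b$ and $c$ are adjacent. So it contains a minterm $N$.

Consider the combination of indicator vectors $w=\mathbf 1_M+\mathbf 1_{M'}-\mathbf 1_N$. It is a nonnegative integer vector with sum $1$ on every maxterm, so its support meets every maxterm exactly once. The support therefore contains a minterm $N'$. Each element of the support lies in some maxterm, which $N'$ must meet, so $N'$ is the whole support. In particular $b,c\in N'$. Since $a$ is not adjacent to $c$, and $d$ is not adjacent to $b$, we get $w_a=w_d=0$. Hence $a,d\in N$, although $a$ and $d$ are not adjacent.
\end{proof}

\begin{prop}\label{p:nuclear}
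Suppose that $\calc$ has at least two facets and no restriction isomorphic to a complex in Table~\ref{t:binary}. Then $\calc$ has a construction whose nucleus is $\Delta_m\sqcup\Delta_n$ with $m,n\ge0$, or $D_{m,n}$ with $m,n\ge1$.
\end{prop}

\begin{proof}
We use induction on $|V|$. A complex with exactly two facets arises from some $\Delta_m\sqcup\Delta_n$ by adding cone and ghost vertices, so assume there are at least three. Suppose that $f=f_\calc$ does not depend on some $v$, or that $\{v\}$ is a minterm, or that $\{v\}$ is a maxterm. Then $\calc$ is $\cone(\cald)$, $G\cald$ or $\Lambda\cald$ for a restriction $\cald$ with at least two facets, and induction applies.

So assume that $f$ depends on every variable and that all minterms and maxterms have size at least two. By Lemma~\ref{l:tangled}, $f$ is untangled. These properties are invariant under duality, as is the exclusion of $J_1,J_1^*,O_6,O_6^*$. By Lemma~\ref{l:split}, it therefore suffices to show that if $f=g\vee h$, then $f$ is $D_{m,n}$ with $m,n\ge1$.

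The minterms of $g$ and $h$ are minterms of $f$. Thus $h$ restricts to some $xy$, and Lemma~\ref{l:split} applies to $g$. If $g=g_1\vee g_2$, then each $g_i$ also restricts to a conjunction of two variables, and $f$ restricts to $O_6$. So $g=g_1\wedge g_2$. If $g_1$ had a maxterm of size at least two, it would restrict to some $a\vee b$. Restricting $g_2$ to one variable $c$ would then give $c(a\vee b)\vee xy$, which is $J_1$. The same goes for $g_2$. Hence all maxterms of $g$ are singletons, and $g=\bigwedge X$ with $|X|\ge2$. By symmetry, $h=\bigwedge Y$ with $|Y|\ge2$.
\end{proof}

\section{The classification}\label{s:classification}

The following list is that of \cite[Proposition~4.2]{BO}, with the same numbering. Its members are in fact minimally nonunimodular, but the classification neither asserts nor needs this.

\begin{prop}\label{p:forbidden}
None of the following HM pairs is unimodular: \textup{(1)} the complexes in Table~\ref{t:binary} with $\bfd=\two$, and
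\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
&\text{facets}&\text{function}&\bfd\\ \hline
(2)&12,13,23&x_1x_2x_3&(3,3,3)\\
(3)&125,345,1234&(x_1\vee x_2)(x_3\vee x_4)x_5&(2,2,2,2,3)\\
(4)&34,123,124&(x_1\vee x_2)x_3x_4&(2,2,3,3)\\
(5)&12,23,34,14&x_1x_3\vee x_2x_4&(2,2,2,3)\\
(6)&12,13,234&(x_2x_3\vee x_4)x_1&(4,2,2,2)\\
(7)&125,235,345,145,1234&(x_1x_3\vee x_2x_4)x_5&(2,2,2,2,3)\\
(8)&145,245,1234,1235&(x_1x_2\vee x_3)x_4x_5&(2,2,2,3,3)
\end{array}
\]
\end{prop}

\begin{proof}
We first treat the top three rows of Table~\ref{t:binary}. Take the states to be $t_v\in\{0,1\}$, so that a table is a function on the subsets of $V$. The row space $R$ consists of the multilinear polynomials whose monomials are indexed by faces. Such a polynomial is determined by its values on the faces. In each case we give some $\phi\in R$ that takes values of absolute value $1$ and $2$ and is determined up to scaling by its zeros.

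\begin{itemize}
\item For $\partial\Delta_k\sqcup\Delta_0$, the elements of $R$ are the tables $\gamma+ct_v$, where $c\in\RR$ and $\gamma$ is a function on the subsets of $X$ with $\sum_S(-1)^{|S|}\gamma(S)=0$. Fix distinct $a,b\in X$. Take $c=-1$, $\gamma(\emptyset)=2$, $\gamma(\{a\})=\gamma(\{b\})=1$, and $\gamma=0$ elsewhere. The zeros at the other subsets of $X$ and at $\{a,v\}$ and $\{b,v\}$ force $\gamma(\{a\})=\gamma(\{b\})=-c$ and $\gamma(\emptyset)=-2c$.
\item For $P_4$, take $\phi=1-t_1-t_4-t_2t_3$, so that $\phi(\emptyset)=1$ and $\phi(V)=-2$. It vanishes at $13$, at $24$, and at every face except $\emptyset,2,3$. Any $\psi\in R$ with these zeros has $0=\psi(13)=\psi(1)+\psi(3)-\psi(\emptyset)$. So $\psi(3)=\psi(\emptyset)$, and likewise $\psi(2)=\psi(\emptyset)$.
\item For $J_2$, take $\phi=\sum_{F\in J_2}(-1)^{|F|}t^F$. It vanishes at every nonempty face, while $\phi(\emptyset)=1$ and $\phi(V)=1-5+8-2=2$.
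\end{itemize}

We reduce the other pairs to Lemma~\ref{l:tensors}, computing kernels by Proposition~\ref{p:dictionary}(c). By duality we may omit $J_1$ and $O_6$.

\emph{Pairs $(2)$, $(3)$, $(4)$ and $O_6^*$.} Each kernel is $Z_r\otimes Z_s\otimes Z_t$ with $r,s,t\ge3$, so it is $\succeq Z_3\otimes Z_3\otimes Z_3$. The elements of $Z_3\otimes Z_3$ with last entry zero are the matrices
\[
\begin{pmatrix}
p_1-p_2&p_2-p_3&p_3-p_1\\
p_4-p_1&p_3-p_4&p_1-p_3\\
p_2-p_4&p_4-p_2&0
\end{pmatrix}.
\]
Hence $Z_3\otimes Z_3\succeq Q$, and $Z_3\otimes Z_3\otimes Z_3\succeq Q\otimes Z_3$.

\emph{Pairs $(6)$, $(8)$ and $J_1^*$.} Let $W=K(xy\vee z,\two)=G_2(Z_2\otimes Z_2)$. Up to signs, $W$ consists of four pairs $(a_i,b_i)$ with a common sum, so $W\succeq\Theta$. The kernels of $(6)$ and $J_1^*$ are both $W\otimes Z_4\succeq\Theta\otimes Z_4$. Imposing $b_2=0$ and keeping $a_1,b_1,-a_2$ shows that $W\succeq Z_3$. So the kernel $W\otimes Z_3\otimes Z_3$ of $(8)$ is $\succeq Z_3\otimes Z_3\otimes Z_3$.

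\emph{Pairs $(5)$ and $(7)$.} Let $E_{r,s}$ be the space of $r\times s$ matrices of the form $(p_i-q_j)$. The row space of $(5)$ is spanned by the products of a function of coordinate $1$ or $3$ with a function of coordinate $2$ or $4$. It is therefore $E_{2,2}\otimes E_{2,3}\cong Z_4\otimes\Theta$. Finally, $K(D_{1,1},\two)\cong R(\Delta_1\sqcup\Delta_1,\two)=E_{4,4}$, and imposing a zero diagonal shows that $E_{4,4}\succeq Q$. So the kernel of $(7)$ is $\succeq Q\otimes Z_3$.
\end{proof}

\begin{thm}[Bernstein--O'Neill]\label{t:main}
For an HM pair $(\calc,\bfd)$, the following are equivalent.
\begin{enumerate}[(a)]
\item $(\calc,\bfd)$ is unimodular.
\item No minor of $(\calc,\bfd)$ is isomorphic to a pair listed in Proposition~\ref{p:forbidden}.
\item Either $\calc$ has at most one facet, or it has a construction of one of these kinds:
\begin{enumerate}[(i)]
\item the nucleus is $D_{m,n}$ with $m,n\ge1$, and its vertices and all Lawrence vertices have weight $2$;
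\item the nucleus is $\Delta_m\sqcup\Delta_n$, and all Lawrence vertices have weight $2$;
\item the nucleus is $\Delta_m\sqcup\Delta_0$, the vertex of $\Delta_0$ has weight $2$, one Lawrence vertex has weight $3$, and all other Lawrence vertices have weight $2$.
\end{enumerate}
\end{enumerate}
\end{thm}

Part (c) spells out two degenerate cases that are implicit in \cite{BO}. A complex with one facet is a simplex with ghost vertices. The complex $D_{m,0}=G\partial\Delta_m$ can be built from the other nuclei.

\begin{proof}
Propositions~\ref{p:dictionary}(a) and~\ref{p:forbidden} give (a)~$\Rightarrow$~(b).

Assume (b), and suppose that $\calc$ has at least two facets. Call a vertex \emph{heavy} if its weight is at least $3$. Among the constructions provided by Proposition~\ref{p:nuclear}, choose one with the fewest heavy Lawrence vertices. A step of a construction can be skipped by setting its variable to $1$ (for $\Lambda$) or to $0$ (otherwise). So restricting the nucleus, skipping steps and lowering weights always produces a minor.

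Suppose the nucleus is $D_{m,n}$ with $m,n\ge1$. It restricts to a copy of $D_{1,1}$ through any given vertex. A heavy vertex in the nucleus would thus give the minor (5), and a heavy Lawrence vertex would give (7). So (i) holds.

Now suppose the nucleus is $(\bigvee X)\wedge(\bigvee Y)$ and (ii) fails, so that some Lawrence vertex is heavy. If each of $X$ and $Y$ contained a heavy vertex or two vertices, we would get (2), (3) or (4). So we may assume that $Y=\{y\}$ and $d_y=2$. If a heavy Lawrence vertex $v$ were added before every ghost vertex, the function after that step would be $(\bigvee X)\wedge y\wedge\dots\wedge v$. Exchanging the roles of $y$ and $v$ would give a construction with fewer heavy Lawrence vertices. Hence every heavy Lawrence vertex comes after the first ghost vertex. Keep that ghost vertex, and restrict the nucleus to $\Delta_0\sqcup\Delta_0$. A Lawrence vertex of weight at least $4$ now gives (6), and two heavy Lawrence vertices give (8). So (iii) holds, and (b)~$\Rightarrow$~(c).

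Finally, assume (c). If $\calc$ has no facet, its kernel is the whole space, and if it has one facet, its kernel is $G_q$ of a zero space. Both are unimodular. The nuclei in (i) and (ii) are unimodular by Observation~\ref{o:cycle} and Proposition~\ref{p:dictionary}(b,c), and each step preserves unimodularity by Proposition~\ref{p:operations}.

In (iii), the nucleus has kernel $Z_r\otimes Z_2$, where $Z_r=G_rL$ for $L=\{0\}\subseteq\RR$. Let $K$ be the kernel just before the Lawrence vertex of weight $3$ is added. Then $K$ arises from $L$ by the three operations of Proposition~\ref{p:operations}, so the case $p=3$ shows that $K\otimes Z_3$ is unimodular. This is the kernel just after that vertex is added, and the remaining steps preserve unimodularity. Thus (c)~$\Rightarrow$~(a).
\end{proof}

\begin{remark}
The bound $p\le3$ in Proposition~\ref{p:operations} is necessary. For $L=Z_2\otimes Z_2$, the space $L\otimes Z_4$ is unimodular, whereas $G_2L\otimes Z_4$ is the kernel of the pair (6). The corresponding statement in the arXiv version of \cite[Proposition~3.1]{BO} is made for every $p\ge2$, so it needs the same restriction. Only $p=3$ is used in the classification there.
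\end{remark}

\end{document}
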